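\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{enumitem}
\usepackage[top=24mm, bottom=25mm, left=25mm, right=25mm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\row}{row}
\DeclareMathOperator{\col}{col}

\title{The hereditary classes in which maximum subgraph counts\\ have sharp asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterize the hereditary graph classes in which every weighted subgraph count, maximized over any hereditary class of colored members, is asymptotic to a constant times an integer power of $n$. The criterion is a separator property. It holds for many dense classes, including all classes of bounded clique-width and all first-order transductions of proper minor-closed classes.
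\end{abstract}

\section{Introduction}

How many copies of a fixed graph $H$ can an $n$-vertex graph from a given class contain? For planar graphs the question goes back to Hakimi and Schmeichel~\cite{HS} and to Alon and Caro~\cite{AC}. After work of Wormald~\cite{Wormald} and Eppstein~\cite{Epp93} on $3$-connected $H$, Huynh, Joret and Wood~\cite{HJW} showed that for every planar $H$ the answer is $\Theta(n^k)$, where $k$ is an explicit integer. Ne\v{s}et\v{r}il and Ossona de Mendez~\cite{NO} found integer exponents in nowhere dense classes, and Liu~\cite{Liu} determined the order of magnitude in every hereditary class of bounded expansion.

The leading constant has mostly been studied one graph at a time. Cox and Martin~\cite{CM} reduced several planar cases to optimization problems on edge weights. By solving such problems, Lv, Gy\H{o}ri, He, Salia, Tompkins and Zhu~\cite{Lv} obtained the asymptotic value $(n/k)^k$ for $C_{2k}$ with $k\ge3$, and Liu and Wu~\cite{LW1,LW2} settled paths of even length and odd cycles. For $H=K_2$ the constant exists in every proper minor-closed class~\cite{Epp10}, and it is rational~\cite{KN}.

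An order of magnitude does not always come with a leading constant. Take a sequence of cubic graphs whose girths grow very quickly, together with all their subgraphs. The maximum number of edges divided by $n$ then oscillates between $1$ and $3/2$. We determine which hereditary classes, sparse or dense, exclude all behavior of this kind.

A \emph{colored graph} is a graph whose vertices are colored, not necessarily properly, from a finite set. A \emph{colored subclass} of a class $\cC$ is a class of colorings of members of $\cC$, with a common set of colors, that is closed under taking induced subgraphs. Let $\ind(H,G)$ be the number of vertex sets of $G$ that induce a copy of $H$, colors included. A \emph{count} is a function
\[
f(G)=\sum_{H\in\cH}\lambda_H\ind(H,G),
\]
where $\cH$ is a finite set of nonempty colored graphs and all $\lambda_H$ are positive. The numbers of copies, induced copies and homomorphisms of a fixed graph are all counts. Let $\ex(n,f,\cG)$ be the maximum of $f$ over the members of $\cG$ with at most $n$ vertices. We call a hereditary class $\cC$ \emph{sharp} if, for every colored subclass $\cG$ and every count $f$ that is not identically zero on $\cG$, there are an integer $k\ge0$ and a constant $c>0$ with
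\[
\ex(n,f,\cG)=cn^k+o(n^k).
\]

The criterion uses two further notions. The \emph{$\cH$-shadow} of a colored graph $G$ is the graph on $V(G)$ that joins two vertices when they lie in a common induced copy of a member of $\cH$. An \emph{$(\eps,b)$-division} of an $n$-vertex graph is a family of vertex sets, called \emph{pieces}, each of size at most $b$ and of total size at most $(1+\eps)n$, such that every vertex and every edge lies in some piece. A class is \emph{divisible} if for every $\eps>0$ there is a $b$ such that all its members have $(\eps,b)$-divisions. Divisions go back to Frederickson~\cite{Fred}. For classes of bounded degree, divisibility is the same as hyperfiniteness~\cite{Elek}. Below, $K_{t,t}$-free always refers to subgraphs that need not be induced.

\begin{theorem}\label{main}
A hereditary class $\cC$ is sharp if and only if it satisfies the following condition.
\begin{itemize}
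\item[\rm(D)] For every finite set $\cH$ of colored graphs and every $t$, the $K_{t,t}$-free $\cH$-shadows of colorings of graphs in $\cC$ form a divisible class.
\end{itemize}
\end{theorem}

Thus a condition on sparse configurations alone decides whether counts of every order $n^k$ have a leading constant. The condition can be checked for the standard families of classes. First-order transductions are defined in Section~\ref{dependence}.

\begin{theorem}\label{examples}
\leavevmode
\begin{enumerate}[label=\rm(\alph*)]
\item A hereditary class of bounded expansion is sharp if and only if it is divisible.
\item Every hereditary class of bounded clique-width is sharp.
\item Let $\cB$ be a subgraph-closed class with balanced separators of order $O(n^{1-\eta})$ for some $\eta>0$. Then every hereditary class that is a transduction of $\cB$ is sharp.
\item The graphs containing no subdivision of any member of a family $\mathcal F$ form a sharp class if and only if some member of $\mathcal F$ has maximum degree at most $3$.
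\end{enumerate}
\end{theorem}

Part (b) covers cographs and distance-hereditary graphs. Part (c) covers proper minor-closed classes and dense classes derived from them, such as map graphs and the induced subgraphs of a fixed power of planar graphs. In each case one may also forbid any family of subgraphs or induced subgraphs, finite or infinite. The theorems do not give the value of $c$. Also, our proof that (D) is necessary uses both the colors and the weights $\lambda_H$.

In Section~\ref{reduction} we state a covering theorem (Theorem~\ref{cover}) and deduce from it that (D) is sufficient. Section~\ref{dependence} collects tools from the theory of monadically dependent classes, and Section~\ref{coverproof} proves the covering theorem. We show that (D) is necessary in Section~\ref{converse}, and we prove Theorem~\ref{examples} in Section~\ref{exproof}.

\section{Reduction to a covering theorem}\label{reduction}

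Let $G$ be a graph, let $H$ be a graph on a nonempty index set $I$, and let $U_i\subseteq V(G)$ for $i\in I$. The corresponding \emph{pattern set} $R$ consists of all tuples $(x_i)_{i\in I}$ of distinct vertices such that $x_i\in U_i$ for all $i$, and $x_ix_j\in E(G)$ exactly when $ij\in E(H)$. For $W\subseteq V(G)$ we write $R[W]$ for the set of tuples of $R$ with all entries in $W$. It is a pattern set in $G[W]$.

Fix an integer $m\ge2$. For $k\ge1$, a \emph{$k$-box} is a product $T_1\times\dots\times T_k$, where $I$ is partitioned into $k$ nonempty parts and $T_j$ is a set of exactly $m$ tuples indexed by the $j$th part. A $0$-box is a single tuple. The \emph{dimension} $\dim_m R$ is the largest $k$ such that $R$ contains a $k$-box, and $\dim_m\emptyset=-1$. Note that $\dim_mR\le0$ exactly when $|R|<m$. A $k$-box has $m^k$ tuples, uses at most $|I|m$ vertices, and contains boxes of all smaller dimensions. A product of a $k$-box and a $k'$-box on disjoint index sets is a $(k+k')$-box.

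\begin{theorem}\label{cover}
Let $\cC$ be a hereditary class satisfying {\rm(D)}, and let $h,m\ge2$ and $0\le k\le h$. There is a constant $C$, and for every $\gamma>0$ there is an integer $b$, with the following property. Let $G\in\cC$ have $n$ vertices. Consider at most $h$ pattern sets in $G$, each with at most $h$ indices and with $\dim_m\le k$. Then:
\begin{enumerate}[label=\rm(\alph*)]
\item each of them has at most $Cn^k$ tuples;
\item there are vertex sets $Z,X_1,X_2,\dots$, each of size at most $b$ and with $\sum_j|X_j|\le(1+\gamma)n$, such that all but $\gamma n^k$ tuples of each pattern set lie in the union of $Z$ and at most $k$ of the sets $X_j$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof that {\rm(D)} is sufficient in Theorem~\ref{main}]
Let $\cG$ be a colored subclass, and let $f=\sum_{H\in\cH}\lambda_H\ind(H,\cdot)$ be a count that is not identically zero on it. Write $\ex(n)=\ex(n,f,\cG)$. Let $h\ge2$ be at least $|\cH|$ and at least the order of each $H\in\cH$. The color-preserving induced embeddings of $H$ into $G$ form a pattern set $R_H(G)$.

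Let $k$ be the largest integer such that, for every $m$, we have $\dim_mR_H(G)\ge k$ for some $H\in\cH$ and $G\in\cG$. Fix $m$ such that $\dim_mR_H(G)\le k$ for all $H$ and $G$. If $k=0$, then $\ex(n)$ is nondecreasing and bounded, and we are done. Assume $k\ge1$. The subgraphs induced on large $k$-boxes give $\ex(n)=\Omega(n^k)$. Together with Theorem~\ref{cover}(a), this shows that
\[
c:=\limsup_{n\to\infty}\frac{\ex(n)}{n^k}
\]
is positive and finite.

Fix $0<\gamma<1/10$, take $b$ from Theorem~\ref{cover}, and put $b'=\lceil b/\gamma\rceil$. Let $n$ be large. Choose $N$ much larger than $n$, and $G\in\cG$ with at most $N$ vertices and $f(G)\ge(c-\gamma)N^k$. Apply Theorem~\ref{cover}(b) to the sets $R_H(G)$. The copies that lie in the union of $Z$ and at most $k$ of the sets $X_j$ have total weight at least $(c-\Lambda\gamma)N^k$, where $\Lambda=1+\sum_H\lambda_H$.

Group the sets $X_j$ greedily so that the sizes in each group add up to at most $b'$ and, with one exception, to more than $b'-b$. After adding empty groups, we may assume that there are exactly $q=\lfloor(1+4\gamma)N/b'\rfloor$ groups. Choose $s=\lfloor(n-b)/b'\rfloor$ of them uniformly at random. Together with $Z$ they induce a member of $\cG$ with at most $n$ vertices. Any $k$ prescribed groups are all chosen with probability at least $((s-k)/q)^k$. Taking expectations, for all small $\gamma$ we obtain
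\[
\ex(n)\ge(c-\Lambda\gamma)N^k\left(\frac{s-k}{q}\right)^k
\ge(c-\Lambda\gamma)\left(\frac{(s-k)b'}{1+4\gamma}\right)^k.
\]
Since $b$ and $b'$ do not depend on $n$, we have $(s-k)b'=n-O(1)$. Letting first $n\to\infty$ and then $\gamma\to0$ gives $\liminf\ex(n)/n^k\ge c$.
\end{proof}

\section{Monadically dependent classes}\label{dependence}

A class $\mathcal D$ is a \emph{transduction} of $\cC$ if there is a first-order formula $\varphi(x,y)$ in the language of colored graphs such that every member of $\mathcal D$ is an induced subgraph of the graph defined by $\varphi$ on some coloring of a member of $\cC$. Transductions can be composed. Taking $\cH$-shadows for a fixed $\cH$ is a transduction, and so is taking a fixed power. A class is \emph{monadically dependent} if the class of all graphs is not a transduction of it. This property is preserved by transductions.

A \emph{flip} of $G$ with respect to a vertex partition is obtained by complementing the adjacency between some pairs of parts and inside some parts. For $S\subseteq V(G)$, let $\cP_S$ be the partition in which the vertices of $S$ are singletons and the other vertices are grouped by their neighborhoods in $S$. We use the following known results.

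\begin{theorem}\label{known}
Let $\cC$ be monadically dependent.
\begin{enumerate}[label=\rm(\alph*)]
\item {\rm(Dreier, M\"ahlmann, McCarty, Pilipczuk and Toru\'nczyk~\cite{DMMPT})} For every $\eps>0$, every $G\in\cC$ and every nonempty $S\subseteq V(G)$, there are $O_{\cC,\eps}(|S|^{1+\eps})$ distinct sets $N(v)\cap S$.
\item {\rm(Dvo\v{r}\'ak~\cite{Dvorak}; see also~\cite{BNOS,Sparsity})} If all members of $\cC$ are $K_{t,t}$-free, then $\cC$ is nowhere dense. In particular, its $n$-vertex members are $n^{o(1)}$-degenerate.
\item {\rm(Bonnet \emph{et al.}~\cite{Sep})} For all $r$ and $\delta>0$ there is an $s$ with the following property. For every $G\in\cC$ and every probability measure $\nu$ on $V(G)$, there are a set $S$ of at most $s$ vertices and a flip of $G$ with respect to $\cP_S$ in which every ball of radius $r$ around a non-isolated vertex has measure at most $\delta$.
\end{enumerate}
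\end{theorem}

Part (c) combines two statements of~\cite{Sep}. Theorem~3 there gives a flip with boundedly many parts in which the balls of radius $5r$ have measure at most $\delta$, except around the fewer than $1/\delta$ vertices of measure above $\delta$. Boundedly many further flips isolate these vertices. Lemma~4 there replaces the result by a flip with respect to some $\cP_S$, with $|S|$ bounded, whose balls of radius $r$ lie in the old balls of radius $5r$.

We will apply (a) to a power of the flipped graph, and the implied constant must not depend on $\delta$. The next lemma arranges this.

\begin{lemma}\label{separation}
For every monadically dependent class $\cC$ there is a monadically dependent class $\cC^*$ with the following property. For all $r\ge1$ and $\delta>0$ there is a $p$ such that, for every $G\in\cC$ and every probability measure $\nu$ on $V(G)$, there are a graph $G^*\in\cC^*$ on $V(G)$ and a partition of $V(G)$ into at most $p$ parts satisfying:
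\begin{enumerate}[label=\rm(\roman*)]
\item for distinct vertices that are non-adjacent in $G^*$, adjacency in $G$ depends only on their parts;
\item in $G^*$, every ball of radius $r$ around a non-isolated vertex has measure at most $\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $G\in\cC$ and $S\subseteq V(G)$. For distinct parts $X,Y\in\cP_S$, let $B_{XY}$ be the bipartite graph of edges of $G$ between $X$ and $Y$, and let $\overline B_{XY}$ be its bipartite complement. Let $B_{XX}=G[X]$, and let $\overline B_{XX}$ be its complement. Define $G^*$ by joining distinct $x\in X$ and $y\in Y$ when their distance is at most $6$ in both $B_{XY}$ and $\overline B_{XY}$. Once $S$ is marked by a color, a single formula defines $G^*$, whatever the size of $S$. Hence the class $\cC^*$ of all these graphs is monadically dependent.

Take $S$ and a flip $G'$ from Theorem~\ref{known}(c) with radius $6r$. For all $X$ and $Y$, one of $B_{XY}$ and $\overline B_{XY}$ is a subgraph of $G'$. So the ends of every edge of $G^*$ are at distance at most $6$ in $G'$, which gives (ii).

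For (i) we use an elementary fact from~\cite[Section~3]{Sep}: for all $X$ and $Y$ one of the following three cases occurs, and the first occurs whenever $X=Y$.

\noindent\textbf{Case 1:} $B_{XY}$ or $\overline B_{XY}$ has diameter at most $6$. Then all edges of the other graph belong to $G^*$, so all remaining pairs have the same adjacency in $G$.

\noindent\textbf{Case 2:} $B_{XY}$ is a disjoint union of two complete bipartite graphs. We split $X$ and $Y$ according to the two components.

\noindent\textbf{Case 3:} One side, say $Y$, contains a vertex adjacent to all of $X$ and a vertex adjacent to none of $X$. We split $Y$ into the vertices adjacent to all of $X$, those adjacent to none of $X$, and the rest. A vertex of the third kind is within distance $3$ of all of $X$ in both graphs, so it is joined to all of $X$ in $G^*$.

The common refinement of these splittings has at most $|\cP_S|3^{|\cP_S|}$ parts and satisfies (i).
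\end{proof}

The following lemma shows that (D) implies monadic dependence.

\begin{lemma}\label{crossing}
Let $\cC$ be hereditary and not monadically dependent. Then there are $\cH$ and $d$ such that the $\cH$-shadows of maximum degree at most $d$ of colorings of graphs in $\cC$ do not form a divisible class.
\end{lemma}

\begin{proof}
An \emph{$r$-crossing} of order $N$ has roots $a_1,\dots,a_N,b_1,\dots,b_N$ and disjoint $r$-vertex paths $\pi_{ij}$ for $1\le i,j\le N$. In the \emph{star} crossing, the first vertex of $\pi_{ij}$ is joined to $a_i$ and the last to $b_j$. In the \emph{clique} crossing, the neighborhood of each root is in addition made into a clique. In the \emph{half-graph} crossing, the first vertex of $\pi_{ij}$ is joined to all $a_p$ with $p\le i$ and the last to all $b_p$ with $p\le j$. The $r+2$ \emph{layers} are the set of the $a_i$, the sets of $\ell$th vertices of the paths, and the set of the $b_j$. The \emph{comparability grid} is the comparability graph of the product order on $\{0,\dots,N\}^2$.

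Dreier, M\"ahlmann and Toru\'nczyk~\cite{DMT} proved that such a class $\cC$ contains either arbitrarily large comparability grids or, for some $r\ge1$, flips with respect to the layers of arbitrarily large $r$-crossings of one of the three kinds. We may assume that the flip is always the same. Our colors will record the layers, so we may undo the flip by applying it to the members of $\cH$.

Let $K$ be any cubic bipartite graph. We construct a shadow of bounded degree that has $O(|V(K)|)$ vertices and contains $K$.

In a star or clique crossing, identify the two sides of $K$ with roots $a_i$ and $b_j$. Keep only these roots and the paths $\pi_{ij}$ with $a_ib_j\in E(K)$. Let $\cH$ consist of the path that runs through all layers in order. Its copies are exactly the paths $a_i\pi_{ij}b_j$, so the shadow is as required.

In a half-graph crossing, call $i$ the row and $j$ the column of $\pi_{ij}$. Let $V(K)=\{1,\dots,v\}$. Keep the roots with indices at most $3v+1$ and the paths
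\[
\sigma_i=\pi_{3i-1,3i+1},\qquad \tau_i=\pi_{3i+1,3i-1},\qquad e_{ij}=\pi_{3i,3j}\quad(ij\in E(K),\ i<j),
\]
and let the colors distinguish these three types. We have $\row\pi<\row\pi'$ exactly when some $a_p$ is adjacent to the first vertex of $\pi'$ but not to that of $\pi$. Columns are compared in the same way by the roots $b_p$. Let $\cH$ describe the configurations that consist of paths $\sigma,\sigma',\tau,\tau',e$ of the indicated types with
\[
\row\sigma<\row e<\row\tau,\quad \col\tau<\col\sigma,\qquad
\col\tau'<\col e<\col\sigma',\quad \row\sigma'<\row\tau',
\]
together with one witnessing root for each inequality. If $e=e_{ij}$, these inequalities force $(\sigma,\tau)=(\sigma_i,\tau_i)$ and $(\sigma',\tau')=(\sigma_j,\tau_j)$, and all witnesses have indices in $\{3i,3i+1,3j,3j+1\}$. So the shadow has bounded degree, and it contains $K$ on the first vertices of the paths $\sigma_i$. The same construction works in the comparability grid with $a_p=(p,0)$, $b_p=(0,p)$ and $\pi_{ij}=(i,j)$.

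Suppose that the shadow has an $(\eps,b)$-division and that $K$ has girth greater than $b$. Every piece induces a forest in $K$, so $\frac32|V(K)|=|E(K)|\le(1+O(\eps))|V(K)|$. This is false for small $\eps$.
\end{proof}

\section{Proof of Theorem~\ref{cover}}\label{coverproof}

Fix $\cC$, $h$ and $m$. By Lemma~\ref{crossing}, $\cC$ is monadically dependent. In this section $G\in\cC$ has $n$ vertices, every pattern set has at most $h$ indices, $\dim$ means $\dim_m$, and all constants may depend on $\cC$, $h$ and $m$.

Put $D=6^h$. A \emph{$(\nu,\delta)$-separation} of $G$ is a graph $G^*$ together with a partition, as given by Lemma~\ref{separation} with $r=D$. All distances are taken in $G^*$. A tuple is \emph{tight} if its entries are pairwise at distance at most $D$. We first show that the other tuples split into independent blocks.

\begin{lemma}\label{split}
Given a pattern set $R$ and a $(\nu,\delta)$-separation, there is a list of $O_\delta(1)$ products $R_1\times\dots\times R_s$ of nonempty pattern sets, each taken over a partition of the index set into $s\ge2$ blocks, with
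\[
\dim R_1+\dots+\dim R_s\le\dim R.
\]
Every non-tight $x\in R$ lies in one of these products in such a way that entries of $x$ in the same block are at distance at most $D$.
\end{lemma}

\begin{proof}
Let $x\in R$ be non-tight. Start with singleton blocks and $d=0$. While two blocks have entries at distance at most $4d+5$, merge them and replace $d$ by $6d+5$. Throughout, entries in one block are at distance at most $d$, and $d<D$. Since $x$ is not tight, we end with blocks $I_1,\dots,I_s$, where $s\ge2$, and entries in different blocks are at distance at least $4d+6$. The \emph{type} of $x$ consists of these blocks, the number $d$, and the part of the separation containing each $x_i$. There are $O_\delta(1)$ types. Fix one.

Let $T_j$ be the pattern set on $I_j$ obtained by restricting the pattern of $R$ and intersecting each $U_i$ with the prescribed part. For a vertex set $Z$, let $T_j(Z)$ consist of the tuples of $T_j$ with all entries at distance at least $2$ from $Z$. Among all sets $Z$ of size at most $hm$, choose $Z_j$ to minimize $\dim T_j(Z)$. For $z\in Z_j$, let $T_j^z$ consist of the tuples of $T_j$ inside the ball of radius $d+1$ around $z$. All of these are pattern sets.

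If $x$ has the given type, then its restriction to $I_j$ lies in $T_j(Z_j)$ or in some $T_j^z$. Call such a set $R_j$. At most $(hm+1)^h$ products $R_1\times\dots\times R_s$ arise in this way. Fix one, together with a tuple $x$ that gave rise to it, and let $k_j=\dim R_j\ge0$.

We choose $k_j$-boxes $B_j\subseteq T_j$ whose vertex sets are pairwise at distance at least $2$. First, whenever $R_j=T_j^z$, take any $k_j$-box in $R_j$. Its vertices are within distance $2d+2$ of the entries of $x$ in $I_j$, so these boxes are at distance at least $2$ from each other. Then treat the remaining $j$ one at a time. The set $Z$ of vertices used so far has size at most $hm$. Hence $\dim T_j(Z)\ge\dim T_j(Z_j)=k_j$, and we take $B_j\subseteq T_j(Z)$.

Let $y\in B_1\times\dots\times B_s$, and let $i$ and $i'$ lie in different blocks. The pairs $y_iy_{i'}$ and $x_ix_{i'}$ are non-edges of $G^*$ between the same parts. By Lemma~\ref{separation}(i), they have the same adjacency in $G$. Therefore $y\in R$, and $R$ contains a $(k_1+\dots+k_s)$-box.
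\end{proof}

The key point is that few tuples are tight, unless $R$ is concentrated on a small vertex set. The random sample in the proof is used as in Haussler's packing lemma~\cite{Haussler}.

\begin{lemma}\label{rare}
Let $R$ be a nonempty pattern set with at least two indices such that
\begin{equation}\label{spread}
|R[W]|\le K\left(\frac{|W|}{n}\right)^2|R|\qquad\text{for all }W\subseteq V(G).
\end{equation}
Let $\nu$ be the distribution of a uniformly random entry of a uniformly random tuple of $R$. Then, in any $(\nu,\delta)$-separation, at most $O_K(\delta^{1/8})|R|$ tuples of $R$ are tight.
\end{lemma}

\begin{proof}
Let $B(v)$ be the ball of radius $D$ around $v$. For $S\subseteq V(G)$, the \emph{atoms} of $S$ are the classes of vertices that belong to exactly the same balls $B(u)$ with $u\in S$. The $D$th powers of graphs in $\cC^*$ form a monadically dependent class. By Theorem~\ref{known}(a), a nonempty set $S$ has $O(|S|^{9/8})$ atoms, with a constant that does not depend on $\delta$. We will also use that at most $h\nu(A)|R|$ tuples of $R$ meet any given vertex set $A$.

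Tight tuples contain no isolated vertex of $G^*$. Choose non-isolated vertices $c_1,c_2,\dots$ greedily, each time maximizing the measure of the \emph{cell}
\[
P_i=B(c_i)\setminus(P_1\cup\dots\cup P_{i-1}),
\]
until all non-isolated vertices of positive measure are covered. The measures of the cells are nonincreasing. The \emph{level} of a cell $P$, and of its vertices, is the power of two $t$ with $1/(2t)<\nu(P)\le1/t$. Every level exceeds $1/(2\delta)$.

Let $V_t$ be the set of vertices of level $t$. By the greedy choice, $\nu(B(u)\cap V_t)\le1/t$ for every vertex $u$. Hence
\[
\sum_{v\in V_t}\nu(v)\nu(B(v))=\sum_u\nu(u)\nu(B(u)\cap V_t)\le\frac1t.
\]
Call $v\in V_t$ \emph{wide} if $\nu(B(v))>t^{-7/8}$. The wide vertices of $V_t$ have measure at most $t^{-1/8}$. Summing over the levels, we see that $O(\delta^{1/8})|R|$ tuples contain a wide vertex.

Let $Q_t$ be the set of tight tuples that have no wide entry and whose smallest level is $t$. Every entry $y$ of such a tuple satisfies $\nu(B(y))\le t^{-7/8}$. It remains to prove that $|Q_t|=O_K(t^{-1/8})|R|$.

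Let $S_0$ be the set of centers $c_i$ of the cells of level at most $t$. Then $|S_0|<2t$, and each of these cells is a union of atoms of any set containing $S_0$. Let $s_S(y)$ be the number of atoms of $S$ that meet both $B(y)$ and its complement. Adding $y$ to $S$ increases the number of atoms by $s_S(y)$. Add to $S_0$, one by one, $t$ independent random vertices with distribution $\nu$. The total increase is $O(t^{9/8})$, so at some step the expected increase is $O(t^{1/8})$. Thus there is a set $S\supseteq S_0$ with $O(t^{9/8})$ atoms and
\[
\sum_y\nu(y)s_S(y)=O(t^{1/8}).
\]
Call a vertex $y$ \emph{bad} if $s_S(y)>t^{1/4}$ or if its atom has measure less than $t^{-5/4}$, and \emph{good} otherwise. The bad vertices have measure $O(t^{-1/8})$, so we may disregard the tuples that contain one.

For a cell $P$ of level $t$, let $W_P$ be the set of good vertices $y$ such that $\nu(B(y))\le t^{-7/8}$ and $B(y)$ contains a good vertex of $P$. For such a vertex $y$, the ball $B(y)$ splits at most $t^{1/4}$ atoms and contains at most $t^{3/8}$ atoms of measure at least $t^{-5/4}$. Hence $y$ lies in at most $2t^{3/8}$ of the sets $W_P$, and
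\[
\sum_P|W_P|\le2t^{3/8}n.
\]
Let $q_P|R|$ be the number of tuples of $Q_t$ that meet $P$ and have only good entries. These tuples are tight, so they lie in $W_P$. Therefore $q_P\le K(|W_P|/n)^2$ by~\eqref{spread}. We also have $q_P\le h\nu(P)\le h/t$. The geometric mean of the two bounds gives
\[
\sum_Pq_P\le\sqrt{\frac{hK}{t}}\,\sum_P\frac{|W_P|}{n}\le2\sqrt{hK}\,t^{-1/8}.\qedhere
\]
\end{proof}

Call a pattern set \emph{thin} if its dimension is at most $1$. The \emph{shadow} of a family of pattern sets is the graph on $V(G)$ that joins two vertices when they occur in a common tuple. The next lemma is where we use (D) directly.

\begin{lemma}\label{thin}
For every $M$, the shadows of families of at most $M$ thin pattern sets form a divisible class. Every thin pattern set has $O(n)$ tuples.
\end{lemma}

\begin{proof}
Suppose that such a shadow contains $K_{t,t}$ with sides $A$ and $B$, and put $\delta=1/(2Mh^2)$. For some pattern set $R$ in the family and some indices $i\ne j$, at least $2\delta t^2$ pairs in $A\times B$ have the form $(x_i,x_j)$ with $x\in R$. Take a $(\nu,\delta)$-separation with $\nu$ uniform on $B$. At most $\delta t^2$ pairs in $A\times B$ are at distance at most $D$. Each of the other pairs $(x_i,x_j)$ comes from a product in Lemma~\ref{split} in which $i$ and $j$ lie in different blocks. Since $R$ is thin, one of these two factors has fewer than $m$ tuples, so the product accounts for at most $mt$ pairs. Hence $\delta t^2\le O_\delta(t)$, which bounds $t$ in terms of $M$.

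Color each vertex by its membership in the at most $Mh$ sets $U_i$ that define the family. The shadow is then an $\cH$-shadow, where $\cH$ comes from a finite list depending only on $M$ and $h$. The first claim now follows from (D).

For the second claim, take a $(1/2,b)$-division of the shadow of a thin pattern set $R$. The set $Y$ of vertices in more than one piece has size at most $n/2$. If a tuple has an entry outside $Y$, then it lies in the unique piece containing that entry. Thus $|R|\le\frac32b^{h-1}n+|R[Y]|$. Induction on $n$, applied to $G[Y]$, gives $|R|\le3b^{h-1}n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cover}{\rm(a)}]
We use induction on the number of indices, for all $k$ simultaneously. Let $\dim R\le k$. If $\dim R\le0$, then $|R|<m$, and if $\dim R=1$, then Lemma~\ref{thin} applies. So assume $k\ge\dim R\ge2$.

Choose a nonempty set $W$ that maximizes $|R[W]|/|W|^k$. It is enough to bound this ratio, so we may replace $G$ by $G[W]$. Then~\eqref{spread} holds with $K=1$. By Lemma~\ref{rare}, for a small enough constant $\delta$, at most half of the tuples are tight. The others lie in the $O(1)$ products of Lemma~\ref{split}, and by induction each product has $O(n^k)$ tuples. Hence $|R|=O(n^k)$.
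\end{proof}

Let $C\ge1$ be a constant for which part (a) holds for all $k\le h$. We now break almost all tuples into thin ones.

\begin{lemma}\label{structure}
For every $\gamma>0$ there is an $M$ with the following property. If $0\le k\le h$ and $\dim R\le k$, then there are a set $Z$ of at most $M$ vertices and at most $M$ thin pattern sets such that all but $\gamma n^k$ tuples of $R$ lie in the union of $Z$ and at most $k$ tuples from these thin sets.
\end{lemma}

\begin{proof}
We again use induction on the number of indices. If $\dim R\le0$, let $Z$ be the set of all entries of tuples of $R$. If $\dim R=1$, take $R$ itself. So assume $k\ge\dim R\ge2$. We may also assume $|R|>\gamma n^k$.

By part (a), $|R[W]|\le C|W|^k$ for all $W$, so~\eqref{spread} holds with $K=C/\gamma$. By Lemma~\ref{rare}, we can choose $\delta$ depending only on $\gamma$ so that at most $\gamma n^k/2$ tuples are tight. The others lie in at most $L=O_\gamma(1)$ products from Lemma~\ref{split}. Apply the induction hypothesis to each factor $R_j$, with $\dim R_j$ in place of $k$ and with $\gamma'=\gamma/(2LhC^h)$. Collect all the vertex sets and thin sets obtained. By part (a), each product has at most $h\gamma'C^hn^k$ tuples that are exceptional in some factor. Every other tuple of the product is covered by the collected vertices and at most $\sum_j\dim R_j\le k$ thin tuples.
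\end{proof}

\begin{proof}[Proof of Theorem~\ref{cover}{\rm(b)}]
Apply Lemma~\ref{structure} with $\gamma/2$ to each of the given pattern sets. In total we obtain a set $Z$ of at most $M$ vertices and at most $M$ thin sets, where $M=O_\gamma(1)$. If $k=0$, we are done. Otherwise let $0<\eps\le\gamma$, and let $X_1,X_2,\dots$ be the pieces of an $(\eps,b)$-division of the shadow of these thin sets. Lemma~\ref{thin} provides one, with $b\ge M$ depending only on $M$ and $\eps$.

At most $\eps n$ vertices lie in more than one piece, and a thin tuple that is contained in no piece consists of such vertices. By part (a), there are at most $MC\eps n$ such thin tuples. The number of tuples of a given pattern set whose cover uses one of them is at most
\[
MC\eps n\cdot(2MCn)^{k-1}(M+hk)^h.
\]
For small enough $\eps$, depending only on $\gamma$, this is at most $\gamma n^k/2$.
\end{proof}

\section{Proof of the converse in Theorem~\ref{main}}\label{converse}

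We build divisions by repeatedly removing a small set with small boundary, as in the usual passage from F\o lner sets to hyperfiniteness. Sharpness supplies these sets, once we find a count that measures the boundary.

\begin{lemma}\label{local}
Let $\cC$ be sharp, let $f$ be a count on a fixed set of colors, and let $\alpha>\beta>0$. Then there is a $b$ such that every nonempty colored member $G$ of $\cC$ with $f(G)\ge\alpha|V(G)|$ has a vertex set $W$ with $|W|\le b$ and $f(G[W])>\beta|W|$.
\end{lemma}

\begin{proof}
Suppose not. Choose integers $b_1<b_2<\cdots$ and graphs $G_1,G_2,\dots$ in turn, so that $\beta b_i\ge f(G_j)$ for all $j<i$ and $G_i$ is a counterexample for $b_i$. Let $n_i=|V(G_i)|$, and note that $n_i>b_i$. Let $\cG$ consist of all induced subgraphs of the graphs $G_i$. Then
\[
\ex(b_i,f,\cG)\le\beta b_i\qquad\text{and}\qquad\ex(n_i,f,\cG)\ge\alpha n_i
\]
for all $i$. No function of the form $cn^k+o(n^k)$ satisfies both inequalities.
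\end{proof}

\begin{lemma}\label{linear}
Let $\cC$ be sharp and let $\cG$ be a colored subclass. Suppose that every $n$-vertex member of $\cG$ has at most $An$ induced copies of members of $\cH$. Then the $\cH$-shadows of members of $\cG$ form a divisible class.
\end{lemma}

\begin{proof}
Let $h$ bound the orders of the members of $\cH$, and assume $A\ge1$. Fix $0<\gamma<1/4$ and put $\Delta=\lceil hA/\gamma^2\rceil$. Let $G\in\cG$ have $n$ vertices. By a \emph{copy} we mean a vertex set that induces a member of $\cH$. Let $Z$ be the set of vertices that lie in more than $\Delta$ copies, so $|Z|\le\gamma^2n$.

We maintain a set $L$, initially $V(G)\setminus Z$, and repeat the following step while $|L|\ge\gamma n$. For $v\in L$, let $d(v)\le\Delta$ be the number of copies in $L\cup Z$ that contain $v$. Refine the coloring of $G[L\cup Z]$ so that it marks $Z$ and records $d(v)$. For $W\subseteq L\cup Z$, put
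\[
f(W)=\sum_{\text{copies }e\subseteq W}|e\cap L|+\sum_{v\in W\cap L}(\Delta-d(v))+(\Delta-1)|W\cap Z|.
\]
For the refined coloring this is a count, and it depends only on $\cH$, $\Delta$ and the original set of colors. We can rewrite it as
\[
f(W)=\Delta|W|-|W\cap Z|-\partial(W),\qquad
\partial(W)=\sum_{\substack{\text{copies }e\subseteq L\cup Z\\ e\not\subseteq W}}|e\cap W\cap L|.
\]
Since $|Z|\le\gamma|L|$, we have $f(L\cup Z)\ge(\Delta-\gamma)|L\cup Z|$. Lemma~\ref{local} gives a set $W$, of size at most a constant $b$ independent of $G$ and $L$, with $f(W)>(\Delta-2\gamma)|W|$. Thus $|W\cap Z|+\partial(W)<2\gamma|W|$. In particular $|W\cap L|>|W|/2$, and
\begin{equation}\label{boundary}
|W\cap Z|+\partial(W)\le4\gamma|W\cap L|.
\end{equation}
Make $W$ a piece and delete $W\cap L$ from $L$.

At the end, $|L\cup Z|\le2\gamma n$, so at most $2A\gamma n$ copies lie in $L\cup Z$. Consider any other copy at the first step in which it meets $W\cap L$. It either lies in $W$ or contributes to $\partial(W)$. By~\eqref{boundary}, at most $(4+2A)\gamma n$ copies lie in no piece. Make each of these copies a piece, and make each vertex of the final set $L\cup Z$ a piece. The pieces now cover all vertices and edges of the shadow, and each has size at most $\max\{b,h\}$. By~\eqref{boundary}, their total size is at most
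\[
n+4\gamma n+h(4+2A)\gamma n.
\]
Since $\gamma$ was arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof that {\rm(D)} is necessary in Theorem~\ref{main}]
Let $\cC$ be sharp. For any $\cH$ and $d$, the colorings whose $\cH$-shadow has maximum degree at most $d$ form a colored subclass. Its $n$-vertex members have at most $2^dn$ induced copies of members of $\cH$, so these shadows are divisible by Lemma~\ref{linear}. By Lemma~\ref{crossing}, $\cC$ is monadically dependent.

Now fix $\cH$ and $t$, and let $\cG$ be the colored subclass of all colorings whose $\cH$-shadow is $K_{t,t}$-free. These shadows form a monadically dependent class, so they are $n^{o(1)}$-degenerate by Theorem~\ref{known}(b). Every induced copy of a member of $\cH$ is a clique of bounded size in the shadow. Hence there are at most $n^{1+o(1)}$ such copies. Since $\cC$ is sharp, the exponent of this count is an integer, and so there are $O(n)$ copies. Lemma~\ref{linear} now gives (D).
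\end{proof}

\section{Proof of Theorem~\ref{examples}}\label{exproof}

\begin{lemma}\label{transfer}
Let $\cB$ be a divisible hereditary class of bounded expansion. Then every transduction of $\cB$ whose members are $K_{t,t}$-free is divisible.
\end{lemma}

\begin{proof}
Let $G^\circ$ denote $G$ with an added universal vertex. The graphs $G^\circ$ with $G\in\cB$ form a divisible class. Indeed, in a division of $G$ we can merge pieces into groups of bounded total size so that all groups but one have total size at least $1/\eps$, and then add the new vertex to each.

Gajarsk\'y, G{\l}adkowski, Jedelsk\'y, Pilipczuk and Toru\'nczyk~\cite{GGJPT} proved that the transduction has bounded expansion and that there is a constant $a$ with the following property. Each member $J$ has a model in some $G^\circ$ with $G\in\cB$. This model consists of connected sets $S_u$ of radius at most $a$, one for each $u\in V(J)$, such that every vertex lies in at most $a$ of them, and $S_u$ and $S_{u'}$ intersect or are adjacent whenever $uu'\in E(J)$.

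Let $J$ have $n$ vertices, and hence $O(n)$ edges. In each $S_u$ keep only a center and, for every edge at $u$, a shortest path from the center to a point of contact. Since $\cB$ is hereditary, we may then assume that $G^\circ$ has $O(n)$ vertices.

Take an $(\eps,b)$-division of $G^\circ$, and let $\mu(x)$ be the number of pieces that contain $x$. Replace each piece $X$ by $\{u:S_u\cap X\ne\emptyset\}$. The new pieces have size at most $ab$ and cover all vertices and edges of $J$. Since $S_u$ is connected and every edge lies in a piece, $S_u$ meets at most $1+\sum_{x\in S_u}(\mu(x)-1)$ pieces. So the new pieces have total size at most
\[
n+a\sum_x(\mu(x)-1)=(1+O(\eps))n.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{examples}]
(a) If the class is divisible, then it satisfies (D) by Lemma~\ref{transfer}. Conversely, its members are $K_{t,t}$-free for some $t$, and each is its own $\{K_2\}$-shadow. So (D) implies that the class is divisible.

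(b) Transductions preserve bounded clique-width~\cite{CE}, and $K_{t,t}$-free graphs of bounded clique-width have bounded treewidth~\cite{GW}. Every subgraph-closed class with balanced separators of order $O(n^{1-\eta})$ is divisible~\cite{Fred,HPQ}. This includes the graphs of bounded treewidth, so (D) holds.

(c) The class $\cB$ is divisible, as just noted, and it has bounded expansion by a theorem of Dvo\v{r}\'ak and Norin~\cite{DN}. For fixed $\cH$, the $\cH$-shadows of a transduction of $\cB$ again form a transduction of $\cB$. So (D) follows from Lemma~\ref{transfer}.

(d) If some $F\in\mathcal F$ has maximum degree at most $3$, then no graph in the class has $F$ as a minor. The $F$-minor-free graphs have balanced separators of order $O(\sqrt n)$ by~\cite{AST}, so (c) applies. Otherwise the class contains all cubic graphs. They are $K_{4,4}$-free, and those of girth greater than $b$ have no $(1/3,b)$-division. Hence (D) fails for $\cH=\{K_2\}$.
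\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{AC} N. Alon and Y. Caro. On the number of subgraphs of prescribed type of planar graphs with a given number of vertices. \emph{Ann. Discrete Math.} 20 (1984), 25--36.

\bibitem{AST} N. Alon, P. Seymour and R. Thomas. A separator theorem for nonplanar graphs. \emph{J. Amer. Math. Soc.} 3 (1990), 801--808.

\bibitem{Sep} \'E. Bonnet, S. Braunfeld, I. Eleftheriadis, C. Geniet, N. M\"ahlmann, M. Pilipczuk, W. Przybyszewski and S. Toru\'nczyk. Separability properties of monadically dependent graph classes. \emph{ICALP 2025}. arXiv:2505.11144.

\bibitem{BNOS} S. Braunfeld, J. Ne\v{s}et\v{r}il, P. Ossona de Mendez and S. Siebertz. On first-order transductions of classes of graphs. arXiv:2208.14412.

\bibitem{CE} B. Courcelle and J. Engelfriet. \emph{Graph Structure and Monadic Second-Order Logic}. Cambridge University Press, 2012.

\bibitem{CM} C. Cox and R. R. Martin. Counting paths, cycles, and blow-ups in planar graphs. \emph{J. Graph Theory} 101 (2022), 521--558.

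\bibitem{DMMPT} J. Dreier, N. M\"ahlmann, R. McCarty, M. Pilipczuk and S. Toru\'nczyk. Neighborhood complexity and radius-1 merge-width in monadically dependent graph classes. arXiv:2607.10941.

\bibitem{DMT} J. Dreier, N. M\"ahlmann and S. Toru\'nczyk. Flip-breakability: a combinatorial dichotomy for monadically dependent graph classes. \emph{STOC 2024}. arXiv:2403.15201.

\bibitem{Dvorak} Z. Dvo\v{r}\'ak. Induced subdivisions and bounded expansion. \emph{European J. Combin.} 69 (2018), 143--148.

\bibitem{DN} Z. Dvo\v{r}\'ak and S. Norin. Strongly sublinear separators and polynomial expansion. \emph{SIAM J. Discrete Math.} 30 (2016), 1095--1101.

\bibitem{Elek} G. Elek. The combinatorial cost. \emph{Enseign. Math.} 53 (2007), 225--235.

\bibitem{Epp93} D. Eppstein. Connectivity, graph minors, and subgraph multiplicity. \emph{J. Graph Theory} 17 (1993), 409--416.

\bibitem{Epp10} D. Eppstein. Densities of minor-closed graph families. \emph{Electron. J. Combin.} 17 (2010), R136.

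\bibitem{Fred} G. N. Frederickson. Fast algorithms for shortest paths in planar graphs, with applications. \emph{SIAM J. Comput.} 16 (1987), 1004--1022.

\bibitem{GGJPT} J. Gajarsk\'y, J. G{\l}adkowski, J. Jedelsk\'y, M. Pilipczuk and S. Toru\'nczyk. First-order transducibility among classes of sparse graphs. arXiv:2505.15655.

\bibitem{GW} F. Gurski and E. Wanke. The tree-width of clique-width bounded graphs without $K_{n,n}$. \emph{WG 2000}, 196--205.

\bibitem{HS} S. L. Hakimi and E. F. Schmeichel. On the number of cycles of length $k$ in a maximal planar graph. \emph{J. Graph Theory} 3 (1979), 69--86.

\bibitem{HPQ} S. Har-Peled and K. Quanrud. Approximation algorithms for polynomial-expansion and low-density graphs. \emph{SIAM J. Comput.} 46 (2017), 1712--1744.

\bibitem{Haussler} D. Haussler. Sphere packing numbers for subsets of the Boolean $n$-cube with bounded Vapnik--Chervonenkis dimension. \emph{J. Combin. Theory Ser. A} 69 (1995), 217--232.

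\bibitem{HJW} T. Huynh, G. Joret and D. R. Wood. Subgraph densities in a surface. \emph{Combin. Probab. Comput.} 31 (2022), 812--839.

\bibitem{KN} R. Kapadia and S. Norin. Densities of minor-closed graph classes are rational. arXiv:2009.13482.

\bibitem{Liu} C.-H. Liu. Homomorphism counts in robustly sparse graphs. arXiv:2107.00874.

\bibitem{LW1} Z. Liu and C. Wu. The maximum number of paths of even length in a planar graph. arXiv:2607.27284.

\bibitem{LW2} Z. Liu and C. Wu. A sharp asymptotic bound for odd cycles in planar graphs. arXiv:2608.13162.

\bibitem{Lv} Z. Lv, E. Gy\H{o}ri, Z. He, N. Salia, C. Tompkins and X. Zhu. The maximum number of copies of an even cycle in a planar graph. \emph{J. Combin. Theory Ser. B} 167 (2024), 15--22.

\bibitem{NO} J. Ne\v{s}et\v{r}il and P. Ossona de Mendez. How many $F$'s are there in $G$? \emph{European J. Combin.} 32 (2011), 1126--1141.

\bibitem{Sparsity} J. Ne\v{s}et\v{r}il and P. Ossona de Mendez. \emph{Sparsity: Graphs, Structures, and Algorithms}. Springer, 2012.

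\bibitem{Wormald} N. C. Wormald. On the frequency of 3-connected subgraphs of planar graphs. \emph{Bull. Austral. Math. Soc.} 34 (1986), 309--317.
\end{thebibliography}

\end{document}
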